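# The sharp Baer–Suzuki theorem for every set of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every set π of primes we determine the least number m with the following property: a conjugacy class of a finite group generates a π-group whenever any m of its elements do. In particular, we prove the sharp Baer–Suzuki conjecture of Yang, Revin and Vdovin. We also find all sets π for which the classical Baer–Suzuki theorem (m = 2) holds.

## 1. Introduction

All groups are finite, apart from algebraic groups. We write π(n) for the set of prime divisors of n.

A central question in the theory of Hall subgroups is which theorems on p-subgroups survive when p is replaced by a set π of primes, and in what form. Revin and Vdovin [RV] answered this for pronormality and the Frattini argument in groups with a Hall π-subgroup. We answer it, in all finite groups, for the Baer–Suzuki theorem. That theorem says that $x\in O_p(G)$ if any two conjugates of $x$ generate a $p$-group.

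Let BS(π) be the least $m$ such that, in every finite group $G$,

$$O_\pi(G)=\{x\in G:\text{ any } m \text{ conjugates of } x \text{ generate a } \pi\text{-group}\}.$$

Thus a conjugacy class lies in all maximal π-subgroups as soon as any BS(π) of its elements lie in a common one. Throughout, π is a nonempty proper set of primes, and **$r$ is the least prime not in π**.

### Previous results

Yang, Revin and Vdovin [YRV] proved that $r-1\le \mathrm{BS}(\pi)\le\max\{11,2(r-2)\}$. Tyutyanov and Revin proved that BS(π) = 2 when $r=2$; see [R1]. Two conjugates also suffice in groups whose maximal π-subgroups are all conjugate [R2].

The *sharp Baer–Suzuki conjecture* ([YRV, Conjecture 1], in the form given in [YWRV, RZ]) states that

$$\mathrm{BS}(\pi)\le \max\{3,r-1\}\qquad (r\text{ odd}).\tag{1}$$

It has been verified for groups whose nonabelian composition factors are:

* alternating [YRV], sporadic [YWR], linear or unitary [YWRV];
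* ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ [WGR], or ${}^2F_4(q)'$ [RZ];
* symplectic [R3].

Unipotent elements were treated in [LWR]. This left the orthogonal groups and $F_4,E_6,{}^2E_6,E_7,E_8$. For $r=3$, examples with BS(π) > 2 were given in [R1, YRV].

### The result

**Theorem.** *Let π be a nonempty proper set of primes, and let $r$ be the least prime not in π. Then*

$$\mathrm{BS}(\pi)=\begin{cases} r-1&\text{if } r\ge5,\\ 3&\text{if } r=3\text{ and }\pi(9^f-1)\subseteq\pi\text{ for some } f\ge2,\\ 2&\text{otherwise.}\end{cases}$$

Two things are new: the proof of (1) for all finite groups, and the exact value for $r=3$. The second goes beyond the conjecture. The preprint of [YRV] predicted BS(π) = 3 whenever $r=3$ and $|\pi|\ge2$, and this is false, for example for π = {2,7}.

**Corollary 1** ([YRV, Conjecture 2]). *Let $L$ be a nonabelian simple group, let $r$ be an odd prime dividing $|L|$, and let $1\ne x\in\operatorname{Aut}(L)$. Then some $\max\{3,r-1\}$ conjugates of $x$ under $L$ generate a group of order divisible by $r$.*

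*Proof.* Apply the theorem to $L\langle x\rangle$ and the set of all primes other than $r$. ∎

**Corollary 2.** *If $|\pi|=2$, then* BS(π) = 2, *except that* BS({2,3}) = 4 *and* BS({2,5}) = 3.

*Proof.* If $f$ is even, then 5 divides $9^f-1$. If $f\ge3$ is odd, then $(3^f-1)/2$ and $(3^f+1)/4$ are coprime odd divisors of $9^f-1$ greater than 1. ∎

The proof uses the classification of finite simple groups. For exceptional groups, we show that the fixed points of a minimal counterexample spread through the whole building. For orthogonal groups, we show that two conjugates always produce an element resembling a 3-cycle or a double transposition. Then $(r-1)/2$ such elements generate a group of order divisible by $r$. Reduction through parabolic subgroups is used in [GS], and passage to an element generated by a few conjugates is used in [YWRV].

### Lower bounds

For $s\in\pi$ and $t\notin\pi$, the group $C_t\wr C_s$ shows that BS(π) ≥ 2.

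Let $r\ge5$. Any $r-2$ transpositions of $S_r$ generate an intransitive subgroup, which is a π-group. Since $O_\pi(S_r)=1$, we get BS(π) ≥ $r-1$, as in [YRV]. This group has the pronormal Hall π-subgroup $S_{r-1}$, so the constant is sharp even for the groups considered in [RV].

Finally let $r=3$, $q=3^f$, $f\ge2$ and $\pi(q^2-1)\subseteq\pi$. Take an involution $x\in PGL_2(q)$ with no fixed point on the projective line. An element of order 3 has a unique fixed point, so $x$ cannot invert it. Hence each $xx^g$ has order dividing $q\pm1$, and $\langle x,x^g\rangle$ is a π-group. Thus BS(π) ≥ 3.

## 2. Quoted results

We use the standard description of groups of Lie type and their automorphisms [GLS, Chapters 2–4], and the Atlas [At]. In particular, field or graph-field automorphisms of the same prime order in the same coset of $\operatorname{Inndiag}(L)$ are conjugate under $\operatorname{Inndiag}(L)$ [GLS, 4.9.1].

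For $m\ge2$, an *$m$-counterexample* is a pair $(G,x)$ such that $x\notin O_\pi(G)$ but any $m$ conjugates of $x$ generate a π-group.

**(Q1)** [R1; YRV, §1]. If $|G|$ is minimal among $m$-counterexamples, then $G$ is almost simple and its socle $L$ is not a π-group. Moreover, $x$ can be chosen of prime order with $G=L\langle x\rangle$.

**(Q2)** [RZ, §1], combining [YRV, YWR, YWRV, WGR, RZ]. For $r$ odd and $m=\max\{3,r-1\}$, there is no $m$-counterexample all of whose nonabelian composition factors are alternating, sporadic, linear, unitary, ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)'$, $G_2(q)$ or ${}^3D_4(q)$.

**(Q3)** [GS, §§4–5]; the classical bounds are tabulated in [YRV]. For $x\in\operatorname{Aut}(L)$ of prime order, let $\alpha(x)$ be the least number of $L$-conjugates of $x$ that generate $L\langle x\rangle$.

* For $L=F_4,E_6,{}^2E_6,E_7,E_8$, we have $\alpha(x)\le8,9,9,10,11$ respectively.
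* For linear or unitary groups of dimension $n\ge5$, and orthogonal groups of dimension $n\ge7$, we have $\alpha(x)\le n$.
* For $PSp_n(q)$ with $n\ge6$, we have $\alpha(x)\le n/2+3$ unless $x$ is a transvection. For transvections the bound is $n$ if $q$ is odd and $n+1$ if $q$ is even.
* For $PSp_4(q)$ with $q\ge4$, we have $\alpha(x)\le5$, and $\alpha(x)\le4$ if $|x|>2$.

**(Q4)** [Gu; GGKP]. An element of prime order at least 5 lies in the solvable radical if any two of its conjugates generate a solvable group.

## 3. Minimal counterexamples

Fix $m\ge2$ and $G,L,x$ as in (Q1). We may replace $x$ by any generator of an $\operatorname{Aut}(L)$-conjugate of $\langle x\rangle$. Clearly $\alpha(x)>m$. Minimality gives:

**(A)** If $x\in M<G$, then $x\in O_\pi(M)$.

Applying this to $M=Y\langle x\rangle$ gives:

**(B)** If $Y<L$ is quasisimple, $x$-invariant and not a π-group, then $x$ centralizes $Y$.

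Call an element of $G$ **cheap** if it lies in a subgroup generated by two conjugates of $x$. Conjugates of cheap elements are cheap, and any $\lfloor m/2\rfloor$ cheap elements generate a π-group. Each commutator $[x,g]=x^{-1}x^g$ is cheap. So is each element of odd order inverted by $x$.

The next lemma is essentially due to Gow [Go]. We repeat his argument in the generality we need.

**Lemma 1.** *Let $\mathbf K$ be a simple algebraic group in characteristic $p$ with a Frobenius map $F$. Let $K=O^{p'}(\mathbf K^F)\le H\le\mathbf K^F$. If $a,b\in H$ are regular semisimple, then every noncentral semisimple $t\in abK$ lies in $a^Hb^H$. In particular, every noncentral semisimple element of $K$ is $H$-conjugate to some $[a,g]$ with $g\in H$.*

*Proof.* Put $\omega_\chi=|t^H|\chi(t^{-1})/\chi(1)$. By the class multiplication formula, we must show that
$$\Sigma=\sum_{\chi\in\operatorname{Irr}(H)}\chi(a)\chi(b)\,\omega_\chi\ne0.$$
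All $p$-blocks of $K$ have full defect, except the block of the Steinberg character [Hu]. The group $H/K$ is an abelian $p'$-group. Hence each $\chi$ either lies in a block of full defect or equals $\mathrm{St}\cdot\lambda$ with $\lambda\in\operatorname{Irr}(H/K)$.

Since $t$ centralizes no Sylow $p$-subgroup, in the first case $\omega_\chi\equiv0$ modulo a prime ideal over $p$ [Na, Theorem 4.4]. For semisimple $h$ we have $\mathrm{St}(h)=\pm|C_H(h)|_p$. Also $\lambda(abt^{-1})=1$. So the remaining terms are all equal, and
$$\Sigma\equiv\pm|H:K|\,|t^H|_{p'}\not\equiv0.\qquad∎$$

In the next two lemmas, $L$ is of Lie type in characteristic $p$, and is neither $PSL_2(q)$ nor the Tits group. The group $\operatorname{Aut}(L)$ acts faithfully on the building of $L$. The nonempty simplices correspond to the proper parabolic subgroups.

**Lemma 2.** *Suppose that $m\ge3$ or $|x|=2$. Then $x$ is not a regular semisimple element of $\operatorname{Inndiag}(L)$, it stabilizes a nonempty simplex, and $p\in\pi$. If $m\ge4$, then no regular semisimple element of $L$ is cheap.*

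*Proof.* Suppose that $x$ is regular semisimple. The absolute root system contains roots $\beta,\gamma,\beta+\gamma$, and these cannot all take the value $-1$ on $x$. So $|x|$ is odd, and $m\ge3$.

Every coset of $L$ in $G$ has the form $x^ix^jL$ with $x^i,x^j\ne1$. By Lemma 1, every $p'$-element $t$ of $G$ is cheap. As $L$ is not a π-group, it follows that $p\notin\pi$. For $x'\in x^G$, the element $x't$ lies in a group generated by three conjugates of $x$, so it is a $p'$-element. Thus the set of $p'$-elements is invariant under left multiplication by $\langle x^G\rangle=G$. This is absurd.

For every other automorphism $x$ of prime order, $p$ divides $|C_L(x)|$. This is clear if $|x|=p$ or $x$ is nonregular semisimple. For the remaining automorphisms see [GLS, 4.5.1, 4.7.3, 4.9.1]. By the Borel–Tits theorem, $x$ normalizes a proper parabolic subgroup $P$.

If $p\notin\pi$, then (A), applied to $P\langle x\rangle$, shows that $x$ centralizes $O_p(P)$. But $C_{\operatorname{Aut}(L)}(O_p(P))$ is a $p$-group [GLS, §3.1], whereas $x$ is a π-element. Hence $p\in\pi$.

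Finally, suppose that $m\ge4$ and some regular semisimple element of $L$ is cheap. By Lemma 1, every semisimple element of $L$ is a product of two cheap elements. Then $L$ is a π-group, a contradiction. ∎

**Lemma 3.** *Let $x$ stabilize a nonempty simplex σ, with stabilizer $P$ in $L$. Let $J$ be an $x$-invariant union of connected components of the diagram of the residue of σ. Let $R$ be the set of simplices of type $J$ incident with σ, and let $K$ be the group induced on $R$ by $O^{p'}(P)$. If $O_\pi(K)=1$, then $x$ fixes every member of $R$ and all its vertices.*

*Proof.* The group $K$ is transitive on $R$, and its point stabilizers are Borel subgroups. These are self-normalizing, so $K$ has trivial centralizer in $\operatorname{Sym}(R)$. The image of $O_\pi(P\langle x\rangle)$ meets $K$ trivially and therefore centralizes it. By (A), $x$ acts trivially on $R$. A vertex with type in $J$ is determined by the members of $R$ that contain it. ∎

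Here $K$ is the direct product of the centreless groups of Lie type belonging to the components of $J$.

**In Sections 4–6 we prove (1).** So let $r$ be odd and $m=\max\{3,r-1\}$, and put $k=(r-1)/2$. By (Q2), $L$ is orthogonal, symplectic, or one of $F_4,E_6,{}^2E_6,E_7,E_8$. We have
$$r\le\alpha(x),\qquad r\ne p,$$
and any $k$ cheap elements generate a π-group.

## 4. Exceptional groups

We use Bourbaki's numbering. The building of ${}^2E_6(q)$ has type $F_4$, with parameter $q$ at nodes 1, 2 and $q^2$ at nodes 3, 4. By (Q3), either $r\le7$, or $L=E_8(q)$ and $r=11$.

Call a component of a residue **large** if the order of its simple group is divisible by $3\cdot5\cdot7$. By the order formulas and Fermat's theorem, the following are large:
$$A_n\ (n\ge5),\quad D_n\ (n\ge4),\quad B_3,\ C_3,\ E_6,\ E_7,\ {}^2A_5,\ {}^2D_4,\ A_2(q^2).$$

### 4.1. Type-preserving automorphisms, $r\le7$

By Lemma 2, $x$ fixes a vertex $v$, of type $i$ say. Let $n_j$ be the number of vertices of type $j$ incident with $v$, and put $[d]=(q^d-1)/(q-1)$. The following table is read off the Dynkin diagrams. It singles out two types $a,b$ and lists every other type.

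| $L$ | $a,b$ | Residues of $a,b$ | Types $i$ with a large component containing $a$ or $b$ | Remaining types $i$ |
|---|---|---|---|---|
| $F_4$ | 1, 4 | $C_3$, $B_3$ | none | 2: $n_1=[2]$, $n_4=[3]$; 3: $n_1=[3]$, $n_4=[2]$ |
| ${}^2E_6$ | 1, 4 | ${}^2A_5$, ${}^2D_4$ | 2 ($A_2(q^2)$) | 3: $n_1=[3]$, $n_4=q^2+1$ |
| $E_6$ | 1, 6 | $D_5$, $D_5$ | 2 ($A_5$) | 3: $n_1=[2]$, $n_6=[5]$; 4: $n_1=[3]$, $n_2=[2]$; 5: $n_1=[5]$, $n_6=[2]$ |
| $E_7$ | 1, 7 | $D_6$, $E_6$ | 2 ($A_6$), 3 ($A_5$), 6 ($D_5$) | 4: $n_1=[3]$, $n_7=[4]$; 5: $n_1=[5]$, $n_7=[3]$ |
| $E_8$ | 1, 8 | $D_7$, $E_7$ | 2 ($A_7$), 3 ($A_6$), 6 ($D_5$), 7 ($E_6$) | 4: $n_1=[3]$, $n_8=[5]$; 5: $n_1=[5]$, $n_8=[4]$ |

Suppose that $x$ fixes a vertex of type $a$ or $b$. By Lemma 3, it fixes every incident vertex. The incidence graph on the vertices of types $a$ and $b$ is connected. So $x$ fixes all these vertices, and then all vertices. This gives $x=1$, a contradiction.

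If $i$ is in the fourth column, Lemma 3 gives a fixed vertex of type $a$ or $b$. So these types are excluded too.

In each entry of the last column, the two numbers are coprime. As $x$ has prime order, it fixes a vertex of one of the two indicated types. Both types have already been excluded.

### 4.2. The case $L=E_8(q)$, $r=11$

The orders of $D_7(q)$ and $E_7(q)$ are divisible by 11. As in §4.1, $x$ fixes no vertex of type 1 or 8.

Choose $\varepsilon=\pm1$ with $q^5\equiv\varepsilon\pmod{11}$. The group $L$ has a subsystem subgroup of type $SL_5^\varepsilon(q)$, where $SL^-=SU$. Its order is divisible by 11, and by (Q3) it is generated by five transvections. These are root elements of $L$, and all root elements are conjugate. Since $k=5$, no root element is cheap.

Now $x$ normalizes a maximal parabolic subgroup $P$ of type $i\in\{2,\dots,7\}$. The centre $Z$ of $O_p(P)$ is the product of the root subgroups whose roots have maximal $\alpha_i$-coefficient. It is a natural module for the Levi factor $SL_d(q)$ containing node 8, where $d=8,7,5,4,3,2$ respectively. This factor is transitive on the nonidentity elements of $Z$, so they are all root elements.

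For $z\in Z$, the element $[x,z]\in Z$ is cheap, and hence trivial. Thus $x$ centralizes the highest root subgroup. It therefore normalizes the normalizer of that subgroup, which is parabolic of type 8. This is a contradiction.

### 4.3. Automorphisms that move types

Here $x$ is an involution, and $L$ is $E_6(q)$, or $F_4(2^f)$ with $f$ odd.

Let $L=E_6(q)$. By Lemma 2, $x$ stabilizes a simplex σ of type {2}, {1,6}, {4} or {3,5}. In the first two cases the residue is the large diagram $A_5$ or $D_4$, on which $x$ moves types. This contradicts Lemma 3.

In the last two cases, nodes 1 and 6 lie in different components of the residue. If $u$ is a vertex of type 1 incident with σ, then $u$ and $u^x$ are incident. So $x$ stabilizes a simplex of type {1,6}, which we have excluded.

Let $L=F_4(q)$. We may take $x$ to be the standard graph-field automorphism. It stabilizes a simplex of type {1,4} and interchanges the types of the residue, whose group is $Sp_4(q)$. If $r\le5$, this contradicts Lemma 3.

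Suppose that $r=7$. Then $C_L(x)\ge{}^2F_4(2)\ge PSL_2(25)$ contains an element $t$ of order 13 and an involution $j$ inverting it. The centralizer of $t$ in $F_4(2)$ has order 13 [At], so $t$ is regular semisimple. The involution $xj$ is conjugate to $x$ and inverts $t$. So $t$ is cheap, contrary to Lemma 2.

## 5. Orthogonal groups

Let $L=P\Omega(V)$, where $V$ has dimension $n\ge7$ over $\mathbb F_q$, and $q$ is odd if $n$ is odd. Let $Q$ be the quadratic form and $B$ its polar form. By (Q3), $r\le n$. An element of $\Omega(V)$ is called cheap if its image in $L$ is cheap.

Call $y\in\Omega(V)$ **small** in each of these cases:

* $p\ne3$, $y$ has order 3, and $\dim[V,y]\in\{2,4\}$;
* $p=3$, $y$ has order 2, and $\dim[V,y]=2$;
* $p=3$, $y$ has order 4, $\dim[V,y]=4$, and $y^2=-1$ on $[V,y]$.

**Lemma 4.** *No small element is cheap.*

*Proof.* We show that some $k$ conjugates of a small element $y$ generate a group of order divisible by $r$. If $r=3$, then $p\ne3$ and this is trivial. So let $r\ge5$, and put $N=\max\{r,7\}$. Then $N$ is odd and $N\le n$.

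The $O(V)$-class of $y$ is determined by $|y|$ and $\dim[V,y]$. Indeed, if $|y|$ is 3 or 4, then $[V,y]$ is an orthogonal sum of planes with bases $u,uy$, where $Q(u)=1$. If $|y|=2$, then $[V,y]$ has square discriminant because $y$ has trivial spinor norm. In each case Witt's theorem applies.

If $q$ is odd, $V$ contains pairwise orthogonal vectors $e_1,\dots,e_N$ of equal nonzero norm. For $N=n$ this uses that $N$ is odd. So $O(V)$ contains the group $2^N{:}S_N$ of signed permutations.

If $q$ is even, the deleted permutation module of $S_N$ is a nondegenerate quadratic space of dimension $N-1\le n-2$. It embeds in $V$, so $S_N\le O(V)$. In both cases $A_N\le\Omega(V)$.

Suppose that $p\ne3$. After conjugating the embedding, $y$ is a 3-cycle or a product of two disjoint 3-cycles in $A_N$. If $r\ge7$, choose $k$ conjugates under $A_N$ such that the $i$-th has $(2i-1,2i,2i+1)$ as a cycle. They generate a transitive group of degree $r$. If $r=5$, two suitable conjugates generate $A_5$, acting on five or six points.

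Suppose that $p=3$. We may take $y$ to be $(1\,2)(3\,4)$, or the signed permutation $e_1\mapsto e_2\mapsto-e_1$, $e_3\mapsto e_4\mapsto-e_3$. Choose conjugates under $A_N$ whose images in $S_N$ are
$$(i,\,i+1)(k+i,\,k+i+1),\qquad 1\le i\le k.$$
The group generated by these images has an orbit of length $r$. ∎

Let $W\le V$ be a nondegenerate 4-space of plus type. Then $\Omega(W)=X\circ X'$ with $X\cong X'\cong SL_2(q)$, and $W$ is the tensor product of their natural modules. Computing eigenvalues gives:

**(C)** If $a\in X$ and $a'\in X'$ both have order 3 (for $p\ne3$), or both have order 4 (for $p=3$), then $aa'$ is small.

Call a subgroup of $\Omega(V)$ **basic** if it is such a factor $X$, or a natural subgroup $\Omega_3(q)$ with $q$ odd, or a natural subgroup $\Omega_4^-(q)$. For basic $X$ we have $X/Z(X)\cong PSL_2(q^e)$ with $e\le2$.

Put $\ell=3$ if $p\ne3$, and $\ell=2$ if $p=3$. An $\ell$-element of a basic subgroup $X$ is small if its image in $X/Z(X)$ has order $\ell$.

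**Lemma 5.** *Let $x$ be induced by a similarity of $V$. Suppose that $x$ normalizes $A=O_p(A)X\le\Omega(V)$, where $X$ is basic. Then $x$ does not act on $A/O_p(A)Z(X)\cong PSL_2(q^e)$ as a nontrivial element of $PGL_2(q^e)$.*

*Proof.* Suppose that it acts as such an element $u$. We first find $g\in PSL_2(q^e)$ such that the $\langle u\rangle$-conjugates of $[u,g]$ generate a group containing an element of order $\ell$.

If $u$ is semisimple, then it is regular, and we apply Lemma 1 to $PSL_2(q^e)\langle u\rangle$. If $|u|=p$, choose $g$ with $\langle u,u^g\rangle\cong PSL_2(p)$. The group in question then contains the derived subgroup of $PSL_2(p)$, whose order is divisible by $\ell$.

Lift $g$ to $A$. The $\langle x\rangle$-conjugates of $[x,g]$ generate a subgroup of $A$ consisting of cheap elements. It contains an $\ell$-element whose image in $PSL_2(q^e)$ has order $\ell$. By Sylow's theorem this element is conjugate into $X$, so it is small. This contradicts Lemma 4. ∎

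We now go through the automorphisms of prime order.

**Case 1: $L=P\Omega_8^+(q)$ and $x$ induces a diagram symmetry of order 3.** Let $X_1,X_3,X_4$ be the root subgroups $SL_2(q)$ of the end nodes, and let $X_0$ be that of the highest root. These four groups commute. The standard triality τ centralizes $X_0$ and permutes the other three cyclically.

We may assume that $x$ also permutes $X_1,X_3,X_4$ cyclically. This is clear for graph-field automorphisms. Graph automorphisms generate two classes of subgroups of order 3 [GLS, 4.7.3, 4.9.2]. These classes are represented by $\langle\tau\rangle$ and $\langle\tau z\rangle$, where $z\in X_0$ has order 3. (For $p\ne3$, the fixed spaces of τ and $\tau z$ on the Lie algebra have dimensions 14 and 8.)

Replacing $x$ by its inverse if necessary, we have $X_3^x=X_4$. The product $X_3X_4$ is the image of a natural $\Omega_4^+(q)$. By (C), a suitable commutator $a^{-1}a^x$ with $a\in X_3$ is the image of a small element. This contradicts Lemma 4.

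In all remaining cases, we may assume that $x$ is induced by a semilinear similarity.

**Case 2: $x$ is not linear.** Up to conjugacy, $V=V_0\otimes_{\mathbb F_{q_0}}\mathbb F_q$, and $x$ acts through a generator of $\operatorname{Gal}(\mathbb F_q/\mathbb F_{q_0})$. Let $Y$ be the stabilizer in $\Omega(V)$ of a nonsingular vector $v\in V_0$. Then $Y$ is quasisimple, and $x$ normalizes it without centralizing it.

If $n$ is even, then $Y$ is $\Omega_{n-1}(q)$ or $Sp_{n-2}(q)$. Its order is divisible by $r$, since $r-1\le n-2$.

If $n$ is odd, choose $v$ so that $v^\perp\cap V_0$ has type ε, where $q_0^k\equiv\varepsilon\pmod r$. Then $Y\ge\Omega^\varepsilon_{n-1}(q_0)$, which has order divisible by $r$. In both cases (B) fails.

**Case 3: $x\in L$ has order $p$.** Then $x$ fixes some chambers but not all. So a fixed chamber is adjacent to a nonfixed one. Let $P$ be the stabilizer of their common panel. Then $x\in O^{p'}(P)\setminus O_p(P)$. In $\Omega(V)$ we have $O^{p'}(P)=O_p(P)X$ with $X$ basic. This contradicts Lemma 5.

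**Case 4: $|x|$ is odd and different from $p$.** Lift $x$ to an element of the same order in $\Omega(V)$, and write
$$V=C_V(x)\perp V_1\perp\dots\perp V_j,$$
where the $V_i$ are minimal nondegenerate invariant subspaces. Let $e$ be the order of $q$ modulo $|x|$. All the $V_i$ have dimension $d=e$ and minus type if $e$ is even. They have dimension $d=2e$ and plus type if $e$ is odd. On each $V_i$, the eigenvalues of $x$ are distinct.

Suppose that $d\ge4$. Then $x|_{V_1}$ is regular semisimple in $\Omega(V_1)$, and $\Omega(V_1)$ contains a noncentral small element. By Lemma 1, some $[x,g]$ with $g\in\Omega(V_1)$ is small. For $d=4$ we use $\Omega_4^-(q)\cong PSL_2(q^2)$. This contradicts Lemma 4.

Suppose that $d=2$. Then $V_1^\perp$ contains an invariant plane of the same type as $V_1$. We can take $V_2$, or a plane in $C_V(x)$ if $j=1$. The sum $W$ of the two planes has plus type. On $W$, the element $x$ acts as a nontrivial element of odd order in $X\circ X'$. This contradicts Lemma 5.

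**Case 5: $|x|=2$ and $q$ is odd.** Lift $x$ to a similarity $\hat x$ with $\hat x^2=\lambda$ and multiplier μ. Then $\mu=\pm\lambda$, and $B(u\hat x,v)=(\mu/\lambda)B(u,v\hat x)$. We claim that $\hat x$ acts nonscalarly on some invariant nondegenerate 4-space $W$ of plus type.

If $\mu=\lambda$ is a square, rescale so that $\lambda=1$. The two eigenspaces are then orthogonal and nondegenerate, and one has dimension at least 4. Take a nonsingular vector in the other eigenspace, together with a 3-space of suitable discriminant in this one.

In the other cases, $V$ is an orthogonal sum of invariant planes on which $\hat x$ is nonscalar:

* If $\mu=-\lambda$, split off the plane $\langle u,u\hat x\rangle$ for a nonsingular $u$, and repeat.
* If $\mu=\lambda$ is a nonsquare, then $B$ is the trace of a symmetric form over the field $\mathbb F_q[\hat x]$. Diagonalize that form.

There are at least four planes. Two have the same type, and their sum is the required $W$.

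A similarity of $W$ either interchanges $X$ and $X'$, or has the form $g\otimes g'$ with $g,g'\in GL_2(q)$. In the first case, (C) gives a small commutator $a^{-1}a^x$, contrary to Lemma 4. In the second case, $g$ or $g'$ is nonscalar, contrary to Lemma 5.

**Case 6: $q$ is even and $x\in O(V)\setminus\Omega(V)$ is an involution.** The map $u\mapsto B(u,ux)$ is additive, so it equals $h(u)^2$ for a linear form $h$. If $h=0$, then the form $B(u,v+vx)$ is alternating. In that case $1+x$ has even rank, which would put $x$ in $\Omega(V)$. So $h\ne0$.

The quadratic form $Q+h^2$ is nondegenerate, so its singular vectors span $V$. Hence there is a vector $u$ with
$$Q(u)=Q(ux)=B(u,ux)\ne0.$$
The product of the reflections in $u$ and $ux$ has order 3 and is small. It is inverted by $x$, so it is cheap. This contradicts Lemma 4.

These cases exhaust the possibilities, so $L$ is not orthogonal of dimension at least 7.

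## 6. Symplectic groups

This case is the subject of [R3]. We include a short proof from the lemmas above. Let $L=PSp_n(q)$, with natural module $(V,B)$. By (Q2), we may assume that $n\ge4$, and that $q\ge4$ if $n=4$.

**Suppose that $n=4$.** Then $r\le5$. If $x$ interchanges the two types, it is conjugate to the standard graph-field automorphism. That automorphism acts nontrivially on $Sp_4(2)'\cong A_6$, contrary to (B). If $x$ preserves types and $r\mid q^2-1$, then Lemmas 2 and 3 and connectedness give $x=1$.

So $r=5$ and $q$ is not a square. By (Q3), $x$ is an involution, and it must be inner-diagonal. If $q$ is even, then $x$ is conjugate into $Sp_4(2)$, contrary to (B). If $q$ is odd, view $x$ in $SO_5(q)$. Its larger eigenspace contains a nonsingular vector $v$ with $v^\perp$ of minus type. Then $x$ acts nontrivially on $\Omega(v^\perp)\cong PSL_2(q^2)$, again contrary to (B).

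**Suppose that $n\ge6$.** If $q$ is even and $x$ is a transvection, then $r-1\le n$. The subgroup $S_r\le Sp_{r-1}(2)\le L$ is generated by $r-1$ conjugates of $x$, a contradiction.

Otherwise $r\le n$, so $r$ divides $|Sp_{n-2}(q)|$. By (B), $x$ is not a field automorphism. Let $\hat x$ be a similarity inducing $x$.

Suppose that $\hat x$ has an eigenvector $v$. By Lemma 3, $\hat x$ is scalar on $v^\perp/\langle v\rangle$. Rescale so that this scalar is 1. Then $\hat x$ is an isometry, and $T=\hat x-1$ has rank at most 2.

Choose $w\in\ker T\setminus\operatorname{im}T$. Again $\hat x$ is scalar on $w^\perp/\langle w\rangle$, and the scalar is 1 because $\dim\ker T\ge4$. Hence $w^\perp T\subseteq\langle w\rangle\cap\operatorname{im}T=0$. Therefore $\operatorname{im}T=(\ker T)^\perp\subseteq\langle w\rangle$, which forces $T=0$. This is a contradiction.

Thus $x$ is semisimple without eigenvectors, and $r\le n/2+3$. Let $V_1$ be a nonzero nondegenerate invariant subspace of least dimension $d$. We have $V_1\ne V$:

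* If $|x|$ is odd, this holds because $x$ is not regular.
* If $|x|=2$ and $B(u,u\hat x)\ne0$ for some $u$, then $d=2$.
* If $|x|=2$ and $B(u,u\hat x)=0$ for all $u$, then $B$ is the trace of a symplectic form over $\mathbb F_q[\hat x]=\mathbb F_{q^2}$, and $d=4$.

So $d\le n/2$. By (B), $r$ does not divide $|Sp(V_1^\perp)|$. Hence $n-d\le r-3\le n/2$. It follows that $n=2d$ and $r=d+3\ge7$.

Let $|x|$ be odd. Choose an irreducible $y_1\in Sp(V_1)$. Let $y_2$ be a Singer cycle of a Levi subgroup $GL_{d/2}(q)$ of $Sp(V_1^\perp)$. Unless $(q,d)=(2,4)$, the element $y_1y_2$ has distinct eigenvalues. It is cheap by Lemma 1 applied to each factor, contrary to Lemma 2. If $(q,d)=(2,4)$, then $|x|=5$ and $r=7$. In this case $x$ is conjugate into $GL_4(2)$, contrary to (B).

Let $|x|=2$. Then $d=4$, $n=8$ and $r=7$. Using the symplectic form over $\mathbb F_{q^2}$, write $V=E\otimes\mathbb F_q^2$ and $\hat x=j\otimes1$. Here $E$ is an orthogonal 4-space and $j$ is nonscalar. Let $q^3\equiv\varepsilon\pmod7$. For a suitable regular semisimple $z\in GL_2(q)$, the centralizer of $1\otimes z$ in $Sp(V)$ is $GL_4^\varepsilon(q)$. Then $x$ normalizes $SL_4^\varepsilon(q)$. It does not centralize this group, since $\hat x\notin\mathbb F_q[1\otimes z]$. This contradicts (B).

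The proof of (1) is complete.

## 7. The exact value for $r=3$

Assume that $2\in\pi$, that $3\notin\pi$, and that $\pi(9^f-1)\not\subseteq\pi$ for all $f\ge2$. It remains to show that BS(π) = 2. Take a minimal 2-counterexample $G=L\langle x\rangle$ as in Section 3.

The case $f=2$ gives $5\notin\pi$. Every nonabelian simple group has order divisible by 3 or 5, so all π-groups are solvable. By (Q4), $x$ is an involution. Since cheap elements are π-elements:

**(D)** $x$ inverts no element of $L$ of prime order outside π. In particular, it inverts no element of order 3 or 5.

We use the following consequence.

**(E)** Suppose that all involutions of the coset $\operatorname{Inndiag}(L)x\neq\operatorname{Inndiag}(L)$ are conjugate. Then $x$ centralizes no dihedral subgroup of order 6 or 10 in $\operatorname{Inndiag}(L)$.

Indeed, if $j$ is an involution in such a subgroup, then the conjugate $xj$ of $x$ violates (D).

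**The groups $PSL_2(q)$.** Every involution of $PGL_2(q)$ inverts cyclic subgroups of orders $q-1$ and $q+1$. So if $x\in PGL_2(q)$, then (D) gives $\pi(q^2-1)\subseteq\pi$. This forces $q=3^f$ with $f\ge2$, against our assumption. Otherwise $x$ is a field automorphism. It centralizes $S_3\le PGL_2(\sqrt q)$, contrary to (E).

**Other groups of Lie type, except the Tits group.** By Lemma 2, $p\in\pi$, so $p\ne3$. Each direct factor of a group $K$ in Lemma 3 is therefore nonabelian simple or one of $S_3$, $3^2{:}Q_8$, $5{:}4$, $S_6$. In every case $O_\pi(K)=1$. So whenever $x$ stabilizes a nonempty simplex, it stabilizes every chamber containing it. In particular, $x$ stabilizes some chamber.

Suppose that $x$ has at least two orbits on the types. Let $c$ be a stabilized chamber and $i$ a type. The face of $c$ belonging to an orbit that avoids $i$ is stabilized. Hence so are all chambers $i$-adjacent to $c$. By connectedness, $x$ stabilizes every chamber, and $x=1$, a contradiction.

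So $x$ has one orbit on the types. As $p\ne3$, either $L$ is $Sz(q)$ or $PSU_3(q)$, or $L$ is $PSL_3(q)$ or $Sp_4(2^f)$ and $x$ interchanges the two types.

If $x$ is inner, then $L$ is $Sz(q)$ or $PSU_3(q)$. Each has one class of involutions and contains a dihedral group of order 10 or 6 respectively. This contradicts (D).

Otherwise $x$ is a graph or graph-field automorphism. For these groups the involutions in $\operatorname{Inndiag}(L)x$ are all conjugate [GLS, 4.5.1, 4.9.1, 4.9.2]. For $PSL_3(q)$ and $PSU_3(q)$, the standard representative centralizes the group $S_3$ of permutation matrices. For $Sp_4(2^f)$, it centralizes $Sz(2)=5{:}4$. Both contradict (E).

**Alternating groups.** We may assume that $L=A_n$ with $n\ge7$, so $x\in S_n$. If $x$ has a fixed point, it inverts a 3-cycle. Otherwise we may suppose that $(12),(34),(56)$ are cycles of $x$. Then $x$ inverts $(135)(264)$. Both contradict (D).

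**Sporadic groups and the Tits group.** The group $J_1$ has no outer automorphisms, has one class of involutions, and contains $S_3$. So (D) excludes it.

In every other case, $G$ has two nonconjugate maximal subgroups $M_1,M_2$ of odd index, neither having a composition factor of prime order greater than 5 [At]. For $G=L$ we can take the following.

| $L$ | $M_1$; $M_2$ | $L$ | $M_1$; $M_2$ |
|---|---|---|---|
| $M_{11}$ | $M_{10}$; $M_9.2$ | $He$ | $2^{1+6}.L_3(2)$; $2^6.3S_6$ |
| $M_{12}$ | $2^{1+4}.S_3$; $4^2.D_{12}$ | $HN$ | $2^{1+8}.(A_5\times A_5).2$; $[2^{11}].(3\times L_3(2))$ |
| $M_{22}$ | $2^4.A_6$; $2^4.S_5$ | $Th$ | $2^5.L_5(2)$; $2^{1+8}.A_9$ |
| $M_{23}$ | $M_{22}$; $2^4.A_7$ | $Fi_{22}$ | $2^{10}.M_{22}$; $2^{5+8}.(S_3\times A_6)$ |
| $M_{24}$ | $2^4.A_8$; $2^6.3S_6$ | $Fi_{23}$ | $2.Fi_{22}$; $2^{11}.M_{23}$ |
| $J_2$, $J_3$ | $2^{1+4}.A_5$; $2^{2+4}.(3\times S_3)$ | $Fi_{24}'$ | $2^{11}.M_{24}$; $2^{1+12}.3U_4(3).2$ |
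| $J_4$ | $2^{11}.M_{24}$; $2^{1+12}.3M_{22}.2$ | $\mathbb B$ | $2^{1+22}.Co_2$; $2^{9+16}.Sp_8(2)$ |
| $HS$ | $4^3.L_3(2)$; $4.2^4.S_5$ | $\mathbb M$ | $2^{1+24}.Co_1$; $[2^{35}].(M_{24}\times S_3)$ |
| $McL$ | $U_4(3)$; $2.A_8$ | $Ly$ | $3.McL.2$; $2.A_{11}$ |
| $Suz$ | $2^{1+6}.U_4(2)$; $2^{4+6}.3A_6$ | $O'N$ | $4.L_3(4).2$; $4^3.L_3(2)$ |
| $Co_1$ | $2^{11}.M_{24}$; $2^{1+8}.\Omega_8^+(2)$ | $Ru$ | $2^{3+8}.L_3(2)$; $[2^{11}].S_5$ |
| $Co_2$ | $2^{10}.M_{22}.2$; $2^{1+8}.Sp_6(2)$ | ${}^2F_4(2)'$ | $[2^9].5.4$; $[2^{10}].S_3$ |
| $Co_3$ | $2.Sp_6(2)$; $2^4.A_8$ | | |

For $G=L.2$ take their normalizers in $G$, except that in $He.2$ we take $M_2=2^{4+4}.(S_3\times S_3).2$.

Conjugate $M_1$ and $M_2$ so that both contain a Sylow 2-subgroup $S$ containing $x$. Each $O_\pi(M_i)$ is solvable, has order prime to 15, and has no composition factor of order greater than 5. It is therefore a normal 2-subgroup of $M_i$, and lies in $S$. Applying (A) to the conjugates of $x$ gives
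$$x^G\cap M_1=x^G\cap S=x^G\cap M_2.$$
So $\langle x^G\cap S\rangle$ is a nontrivial 2-subgroup normalized by $\langle M_1,M_2\rangle=G$. This is impossible in an almost simple group.

Hence BS(π) = 2. Together with (1), the lower bounds of Section 1 and the known case $r=2$, this proves the theorem. ∎
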